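\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OP}{\mathbb{O}P^2}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Triality and String cobordism in dimension $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han--Huang that four index theoretic invariants identify the String cobordism group in dimension $24$ with $\Z^4$, including the explicit basis. The two generators of the kernel of the Witten genus are Cayley plane bundles with structure group $Spin(8)$. By triality, their invariants are read off from Lagrange's interpolation formula at three points, and none of their Pontryagin numbers has to be computed. The input from homotopy theory, due to Gorbounov--Mahowald and Mahowald--Hopkins, is the same as in the original proof.
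\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented smooth manifold of dimension $4m$. For a real vector bundle $E$, write $\ch E$ for the Chern character of its complexification. We consider the signature $\Sig(M)$, the genus $\Ah(M)$, and the \emph{twisted $\Ah$-genera}
\[
\Ah(M,T)=\int_M\Ah(TM)\ch TM,\qquad
\Ah(M,\Lambda^2)=\int_M\Ah(TM)\ch \Lambda^2TM .
\]
All of these are integers when $M$ is Spin, by the index theorem.

A Spin manifold is \emph{String} if its class $\frac{p_1}{2}$ is zero. Its Witten genus $W(M)$ is then a modular form. In dimension $24$ this form is
\begin{equation}\label{witten}
W(M)=\Ah(M)(E_4^3-744\Delta)+\Ah(M,T)\Delta ,
\end{equation}
where $E_4$ is the normalized Eisenstein series of weight $4$ and $\Delta$ is the discriminant \cite[pp.~85--87]{HBJ}. Mahowald--Hopkins \cite{MH} found two String $24$-manifolds $M_1$, $M_2$ whose Witten genera generate the image of $W$; they are recalled in Section \ref{M12sec}. Han--Huang \cite{HH22} completed them to a basis of the cobordism group $\Omega_{24}^{String}$. The purpose of this paper is to simplify their proof.

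\subsection{A basis of $\Omega_{24}^{String}$}
The result to be proved is the following.

\begin{theorem}[{Han--Huang \cite[Theorem 1]{HH22}}]\label{main}
The formula
\[
\kappa(M)=\Big(\Ah(M),\ \tfrac1{24}\Ah(M,T),\ \Ah(M,\Lambda^2),\ \tfrac18\Sig(M)\Big)
\]
defines an isomorphism $\kappa:\Omega_{24}^{String}\to\Z^4$. There are explicit manifolds $M_3,M_4\in\ker W$ such that the matrix with columns $\kappa(M_1),\dots,\kappa(M_4)$ is
\[
K=\begin{pmatrix}
0&1&0&0\\
-1&0&0&0\\
2^3\cdot3^3\cdot5&2^2\cdot3\cdot17\cdot1069&-1&0\\
2^8\cdot3\cdot61&2^8\cdot5\cdot37&2^2\cdot7&1
\end{pmatrix}.
\]
\end{theorem}

In particular $M_1,\dots,M_4$ form a basis. Also, every rational Pontryagin number that is integral on $\Omega_{24}^{String}$ agrees there with a unique integral combination of the components of $\kappa$.

\subsection{Cayley plane bundles}
The main work is to produce $M_3$ and $M_4$ and to evaluate $\kappa$ on them. The group $Spin(8)$ acts on the Cayley plane $\OP$, which we orient so that its signature is $1$. A Spin vector bundle $V\to N$ of rank $8$, with principal bundle $P$, therefore has an associated bundle
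\[
\OP(V):=P\times_{Spin(8)}\OP\longrightarrow N .
\]

\begin{proposition}\label{bundle}
Let $N$ be a closed oriented $4m$-manifold and $V\to N$ a Spin vector bundle of rank $8$. Then $M=\OP(V)$ satisfies
\[
\Ah(M)=\Ah(M,T)=0,\qquad \Ah(M,\Lambda^2)=\Ah(N),\qquad \Sig(M)=\Sig(N).
\]
\end{proposition}

The proof uses only the three torus fixed points of $\OP$ and Lagrange interpolation. For $M_4$ it then suffices to find an $8$-manifold $N$ with $\Ah(N)=0$ and $\Sig(N)=8$, together with a bundle $V$ making $\OP(V)$ String. We obtain $N$ by changing one disc bundle in Milnor's $E_8$-plumbing.

\subsection{Relation to earlier work}
Cayley plane bundles were used to describe the kernel of the Witten genus by Jung and Dessai rationally \cite{Des}, and by McTague away from $6$ \cite{McT14}. We take from \cite{HH22} the overall plan, the manifold $M_3$, and the idea of building $M_4$ over a $3$-connected $8$-manifold of signature $8$ whose smoothness is checked by the Eells--Kuiper invariant.

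In \cite{HH22} the base of $M_4$ comes from Wall's classification and the structure group is $F_4$. The Pontryagin class of the universal bundle is expanded through degree $24$. It is pulled back using the homotopy groups and Weyl invariants of $F_4$ and the integral cohomology of $BSpin(9)$ and $BF_4$. An undetermined constant is then removed by the signature theorem in dimension $24$, and the twisted genera are evaluated on the resulting Pontryagin numbers. None of these steps is needed here. We do share with \cite{HH22} two earlier results from homotopy theory, Theorems \ref{GMthm} and \ref{MHthm}, which we quote without proof. The second of them supplies the manifolds $M_1$, $M_2$ named in Theorem \ref{main}.

Proposition \ref{bundle} is not new as a statement. The signature formula is a case of \cite{CHS}. The other formulas can be extracted from the multiplicativity of the elliptic genus, that is, from the rigidity theorem \cite{Och,BT}, and from the value of that genus on $\OP$; see \cite{McT10}. The relation between $\kappa$ and the elliptic genus is worked out in \cite{HH24}, which takes Theorem \ref{main} as an input. Our argument uses neither rigidity nor elliptic genera. Its two ingredients have precedents. Integration along $\OP$ is written as a sum of three terms in \cite{McT10}, following Borel--Hirzebruch \cite{BH}. The Euler classes of the three $8$-dimensional representations of $Spin(8)$ are used by Mare--Willems \cite{MW} to describe the equivariant cohomology and $K$-theory of the octonionic flag manifold, in analogy with the complex one.

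\subsection{Organization of the paper}
Section \ref{proofsec} deduces Theorem \ref{main} from a table of characteristic numbers. The columns for $M_1$, $M_2$ are computed in Section \ref{M12sec}. Section \ref{M34sec} proves Proposition \ref{bundle} and constructs $M_3$, $M_4$.

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Proof of Theorem \ref{main}}\label{proofsec}

The following values are established in Sections \ref{M12sec} and \ref{M34sec}.

\begin{proposition}\label{table}
The String $24$-manifolds $M_1,\dots,M_4$ have the characteristic numbers
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
M&M_1&M_2&M_3&M_4\\ \hline
\Ah(M)&0&1&0&0\\
\Ah(M,T)&-24&0&0&0\\
\Ah(M,\Lambda^2)&1080&218076&-1&0\\
\Sig(M)&374784&378880&224&8
\end{array}
\]
\end{proposition}

We also need the abstract structure of the group.

\begin{theorem}[Gorbounov--Mahowald \cite{GM}; see also \cite{HR,Gia} for odd primes]\label{GMthm}
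The group $\Omega_{24}^{String}$ is free abelian of rank $4$.
\end{theorem}

The next lemma is known (\cite[Section 7]{MH}, \cite[Section 2]{HH22}). We include a proof.

\begin{lemma}\label{eight}
The signature of a String $24$-manifold $M$ is a multiple of $8$.
\end{lemma}

\begin{proof}
The classes $w_1,w_2,w_3$ vanish, and so does $w_4$, which is the reduction of $\frac{p_1}{2}$. Hence the Wu classes $v_1,v_2,v_4$ vanish, which means that $Sq^1,Sq^2,Sq^4$ are zero as maps into $H^{24}(M;\Z/2)$. The Adem relations
\[
Sq^4Sq^8=Sq^{12}+Sq^{11}Sq^1+Sq^{10}Sq^2,\qquad Sq^2Sq^8=Sq^{10}+Sq^9Sq^1,
\]
together with $Sq^1Sq^{2n}=Sq^{2n+1}$, give
\[
Sq^{12}=Sq^4Sq^8+Sq^2Sq^8Sq^2+Sq^1(Sq^{10}Sq^1+Sq^8Sq^1Sq^2).
\]
So $x^2=Sq^{12}x=0$ for all $x\in H^{12}(M;\Z/2)$. The intersection form is thus even and unimodular, and such a form has signature divisible by $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
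The homomorphism $\kappa$ takes values in $\Z^4$ by the index theorem, Theorem \ref{MHthm}(i) below and Lemma \ref{eight}. Dividing the second row of the table by $24$ and the fourth by $8$ gives the matrix $K$. Since $\det K=-1$, the map $\kappa$ is onto. By Theorem \ref{GMthm} it is a surjection between free abelian groups of rank $4$, hence an isomorphism. Finally, $W(M_3)=W(M_4)=0$ by the table and \eqref{witten}.
\end{proof}

\section{$M_1$ and $M_2\in\mathrm{Coim}(W)$}\label{M12sec}

Let $M_0^8$ and $M_0^{12}$ be the closed almost parallelizable manifolds of Milnor--Kervaire \cite{MK}. Their only nonzero Pontryagin numbers are $p_2=1440$ and $p_3=120960$ respectively. Concretely, $M_0^8$ is the boundary connected sum of $28$ copies of Milnor's $E_8$-plumbing, closed up by a disc. In $\Omega_{24}^{SO}\otimes\Q$ put
\[
B_1=[M_0^8]^3,\qquad B_2=\tfrac14[M_0^{12}]^2 .
\]
We quote the results of Mahowald--Hopkins in the form recorded in \cite{HH22}.

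\begin{theorem}[Mahowald--Hopkins \cite{MH}]\label{MHthm}
\leavevmode
\begin{enumerate}
\item[(i)] $\Ah(M,T)\in24\Z$ for every String $24$-manifold $M$.
\item[(ii)] There are String $24$-manifolds $M_1$, $M_2$ whose classes in $\Omega_{24}^{SO}\otimes\Q$ are $(B_1+B_2)/72$ and $(-41B_1+31B_2)/72$ respectively.
\end{enumerate}
\end{theorem}

To treat the three $\Ah$-genera together, we work modulo $t^3$ and set
\[
\mathcal A_t(E)=\Ah(E)\big(1+t\ch E+t^2\ch\Lambda^2E\big).
\]
This class takes direct sums to products. Hence
\[
\Ah_t(M):=\int_M\mathcal A_t(TM)=\Ah(M)+t\Ah(M,T)+t^2\Ah(M,\Lambda^2)
\]
is a ring homomorphism $\Omega_*^{SO}\otimes\Q\to\Q[t]/(t^3)$.

For $k=2,3$ the lower Pontryagin classes of $M_0^{4k}$ vanish, so
\[
\ch T=4k+c,\qquad \ch\Lambda^2T=\binom{4k}{2}+(4k-2^{2k-1})c,\qquad c=\frac{(-1)^{k+1}p_k}{(2k-1)!}.
\]
The middle formula comes from $2\Lambda^2T=T^2-\psi^2T$. The usual formulas for $\Ah$ and $L$ give the following numbers.
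\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&c&\Ah&\Sig\\ \hline
M_0^8&-240&-p_2/1440=-1&7p_2/45=224\\
M_0^{12}&1008&-p_3/60480=-2&62p_3/945=7936
\end{array}
\]
Therefore
\begin{align*}
\Ah_t(B_1)&=-(1+248t+28t^2)^3=-1-744t-184596t^2,\\
\Ah_t(B_2)&=(1-492t+10146t^2)^2=1-984t+262356t^2,
\end{align*}
and $\Sig(B_1)=224^3$, $\Sig(B_2)=3968^2$. Since $[M_1]=(B_1+B_2)/72$ and $[M_2]=31[M_1]-B_1$, we obtain
\begin{align*}
\Ah_t(M_1)&=-24t+1080t^2,&\Sig(M_1)&=374784,\\
\Ah_t(M_2)&=1+218076t^2,&\Sig(M_2)&=378880 .
\end{align*}
These are the first two columns of Proposition \ref{table}.

\section{$M_3$ and $M_4\in\mathrm{Ker}(W)$}\label{M34sec}

\subsection{Triality and the Cayley plane}
Let $G=Spin(8)$, with maximal torus $S$ and $H^*(BS;\Q)=\Q[x_1,\dots,x_4]$. Let $V_1$ be the vector representation and $V_2,V_3$ the real half-spin representations. Throughout, $\{i,j,k\}=\{1,2,3\}$.

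The weights of $V_i$ are $\pm y_1,\dots,\pm y_4$, where $y_a=x_a$ for $V_1$, and
\begin{align*}
y_1&=\tfrac12(x_1+x_2+x_3+x_4),& y_2&=\tfrac12(x_1+x_2-x_3-x_4),\\
y_3&=\tfrac12(x_1-x_2+x_3-x_4),& y_4&=\tfrac12(x_1-x_2-x_3+x_4)
\end{align*}
for $V_2$. For $V_3$, replace $x_4$ by $-x_4$ in these formulas. In each case $\sum y_a^2=\sum x_a^2$, so
\begin{equation}\label{p1}
p_1(V_1)=p_1(V_2)=p_1(V_3).
\end{equation}
In each case, moreover, the sixteen forms $\frac12(\pm y_1\pm y_2\pm y_3\pm y_4)$, sorted by the parity of the number of minus signs, are the weights of $V_j$ and of $V_k$. This is triality. With $\chi_i=\ch V_i\in\Q[[x_1,\dots,x_4]]$, it says that the weights of $V_i$ satisfy
\begin{equation}\label{triality}
\prod_{a=1}^4(e^{y_a/2}-e^{-y_a/2})=\pm(\chi_j-\chi_k),\qquad
\prod_{a=1}^4(e^{y_a/2}+e^{-y_a/2})=\chi_j+\chi_k .
\end{equation}
Finally, $G\to SO(V_i)$ is a covering, so every $\Lambda^2V_i$ is isomorphic to the adjoint representation $\mathfrak g$.

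The Cayley plane is the $7$-connected $16$-manifold of idempotents of trace $1$ in the Jordan algebra of Hermitian $3\times3$ octonionic matrices. The group $G$ acts on this algebra by automorphisms. It fixes the diagonal entries and acts on the entry in position $(j,k)$, $j<k$, as $V_i$; see \cite[Sections 3.4 and 4.2]{Baez}. No $V_i$ has a zero weight, so the fixed points of $S$ on $\OP$ are the three diagonal idempotents $o_1,o_2,o_3$. These are fixed by all of $G$. Linearizing the equation $X\circ X=X$ at $o_i$ gives
\begin{equation}\label{tangent}
T_i:=T_{o_i}\OP\cong V_j\oplus V_k .
\end{equation}

\subsection{Step 1: integrate along the fibre}
For a bundle of even rank with formal roots $\pm y$, we have $\Ah=\prod y/(e^{y/2}-e^{-y/2})$. Put
\[
\Lh=\prod\frac{y}{\tanh(y/2)}=\Ah\cdot\prod(e^{y/2}+e^{-y/2}).
\]
The signature theorem reads $\Sig(M)=\int_M\Lh(TM)$.

\begin{lemma}\label{fibre}
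Let $\pi:EG\times_G\OP\to BG$ be the universal bundle and $\tau$ its tangent bundle along the fibre. Then, in rational cohomology,
\[
\pi_*\mathcal A_t(\tau)=t^2,\qquad \pi_*\Lh(\tau)=1 .
\]
\end{lemma}

\begin{proof}
Since $H^*(BG;\Q)\to H^*(BS;\Q)$ is injective, we may pull back to $BS$. There the localization formula \cite{AB} states that
\[
\pi_*\alpha=\sum_{i=1}^3\frac{\alpha|_{o_i}}{e(T_i)},
\]
where $e(T_i)$ is the equivariant Euler class. Put $D_i=(\chi_i-\chi_j)(\chi_i-\chi_k)$, a nonzero power series with zero constant term. By \eqref{triality} and \eqref{tangent}, there are signs $\varepsilon_i$ such that
\[
\frac{\Ah(T_i)}{e(T_i)}=\frac{\varepsilon_i}{D_i},\qquad
\frac{\Lh(T_i)}{e(T_i)}=\frac{\varepsilon_i(\chi_i+\chi_j)(\chi_i+\chi_k)}{D_i}.
\]
Comparing leading coefficients in Lagrange's interpolation formula gives, for any power series $a,b,c$,
\begin{equation}\label{lagrange}
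\sum_{i=1}^3\frac{a\chi_i^2+b\chi_i+c}{D_i}=a .
\end{equation}

The three signs agree. Indeed, if $\varepsilon_i=-\varepsilon_j=-\varepsilon_k$, then $\sum_l 1/D_l=0$ would give $\pi_*\Ah(\tau)=2\varepsilon_i/D_i$, which is not a power series. Call the common sign $\varepsilon$.

Now let $\sigma_1=\chi_1+\chi_2+\chi_3$ and $\sigma_2=\chi_1\chi_2+\chi_2\chi_3+\chi_3\chi_1$. Then
\begin{align*}
\ch T_i&=\chi_j+\chi_k=-\chi_i+\sigma_1,\\
\ch\Lambda^2T_i&=\chi_j\chi_k+2\ch\mathfrak g=\chi_i^2-\sigma_1\chi_i+\sigma_2+2\ch\mathfrak g,\\
(\chi_i+\chi_j)(\chi_i+\chi_k)&=\chi_i^2+\sigma_2 .
\end{align*}
Each right hand side is a polynomial in $\chi_i$ whose coefficients do not depend on $i$. So \eqref{lagrange} gives $\pi_*\mathcal A_t(\tau)=\varepsilon t^2$ and $\pi_*\Lh(\tau)=\varepsilon$. The constant term of $\pi_*\Lh(\tau)$ is $\Sig(\OP)=1$, and hence $\varepsilon=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bundle}]
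The bundle $\pi:M\to N$ is pulled back from the universal one, and $TM\cong\pi^*TN\oplus\tau$. By Lemma \ref{fibre},
\[
\Ah_t(M)=\int_N\mathcal A_t(TN)\,\pi_*\mathcal A_t(\tau)=t^2\Ah(N),\qquad
\Sig(M)=\int_N\Lh(TN)\,\pi_*\Lh(\tau)=\Sig(N).
\]
These are the four stated formulas.
\end{proof}

The product of String manifolds
\[
M_3:=M_0^8\times\OP
\]
is the case $N=M_0^8$ with $V$ trivial. Since $\Ah(M_0^8)=-1$ and $\Sig(M_0^8)=224$, we obtain the third column of Proposition \ref{table}.

\subsection{Step 2: construct the base manifold}
We use the theorem of Eells--Kuiper \cite{EK} in the following form, which incorporates $\Theta_7\cong\Z/28$ \cite{KM}. Suppose that a homotopy $7$-sphere bounds a compact Spin manifold $X$. Then it is diffeomorphic to $S^7$ if and only if
\begin{equation}\label{mu}
\frac{p_1^2[X]-4\,\Sig(X)}{896}
\end{equation}
is an integer. For a closed $8$-manifold, the expression \eqref{mu} equals the $\Ah$-genus, by the signature theorem.

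\begin{lemma}\label{base}
There is a closed $3$-connected smooth $8$-manifold $N$ with $\Ah(N)=0$ and $\Sig(N)=8$, and a class $u\in H^4(N;\Z)$ with $p_1(N)=4u$.
\end{lemma}

\begin{proof}
Plumb eight $D^4$-bundles over $S^4$ along the Dynkin diagram $E_8$ as follows. At the seven vertices of the subdiagram $E_7$ use $TS^4$, which has Euler number $2$ and $p_1=0$. At the eighth vertex use the quaternionic line bundle with Euler number $2$, which has $p_1=\pm4$.

The resulting manifold $X$ is homotopy equivalent to a wedge of eight $4$-spheres, and its intersection matrix is the Cartan matrix $C$ of $E_8$. Thus $\Sig(X)=8$, and $\partial X$ is a homotopy sphere because $\det C=1$; see \cite[Chapter V]{Bro}. Restricting $TX$ to the eight spheres shows that $p_1(X)=4u$, where $u$ is $\pm1$ on the eighth sphere and $0$ on the others. The Cartan matrix of $E_7$ has determinant $2$, so Cramer's rule gives
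\[
u^2[X]=(C^{-1})_{88}=2 .
\]
Hence $p_1^2[X]=32=4\,\Sig(X)$, and \eqref{mu} is zero. It follows that $\partial X$ is diffeomorphic to $S^7$. The closed manifold $N=X\cup D^8$ has the stated properties.
\end{proof}

\subsection{Step 3: make the total space String}
Let $N=X\cup D^8$ and $u$ be as above. Over $X\simeq\bigvee S^4$ choose a Spin bundle $V$ of rank $8$ with $p_1(V)=-2u$. It is trivial on the first seven spheres, and on the eighth it is the stabilization of the quaternionic line bundle with Euler number $1$ or $-1$. By Bott periodicity $\pi_6(Spin(8))=\pi_6(O)=0$, so $V$ extends over $N$. Define
\[
M_4:=\OP(V).
\]

\begin{lemma}
The manifold $M_4$ is String.
\end{lemma}

\begin{proof}
As $\OP$ is $7$-connected, $M_4$ is $3$-connected, hence Spin, and $\pi^*$ identifies $H^4(M_4;\Z)$ with the free group $H^4(N;\Z)$. The inverse of $\pi^*$ is $s^*$, where $s:N\to M_4$ is the section defined by the fixed point $o_1$. By \eqref{tangent}, the bundle $s^*\tau$ is associated to $V_2\oplus V_3$. So \eqref{p1} gives
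\[
s^*p_1(M_4)=p_1(N)+2p_1(V)=4u-4u=0 .
\]
Thus $p_1(M_4)=0$, and $\frac{p_1}{2}(M_4)=0$ because $H^4(M_4;\Z)$ has no torsion.
\end{proof}

By Proposition \ref{bundle} and Lemma \ref{base}, the three $\Ah$-genera of $M_4$ vanish and $\Sig(M_4)=8$. This is the last column of Proposition \ref{table}, and the proof of Theorem \ref{main} is complete.

\end{document}
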